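\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\MM}{\mathsf M}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\bw}{\overline w}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Clustering is transient in plane flows of\\ viscoelastic granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plane periodic flows of the Navier--Stokes equations for a freely cooling granular gas whose collisions become elastic at small impact speed. For smooth data of any size with positive density and temperature, and for any total mass, we prove that the solution stays smooth and returns uniformly to the homogeneous cooling state. The convergence is exponential in the number of collisions. For viscoelastic grains the temperature is asymptotic to an explicit multiple of $t^{-5/3}$. This proves, for plane flows, the prediction of Brilliantov, Salue\~na, Schwager and P\"oschel that clusters and vortices in such a gas are transient.
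\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35Q35, 35B40, 76T25, 76N10.

\section{Introduction}

The subject of this paper is the following system, posed for $x\in\T=\R/\mathbb Z$ and $t>0$:
\begin{subequations}\label{eq:pde}
\begin{align}
&v_t=\partial_xu_1,\label{eq:mass}\\
&u_t=\sigma_x,\label{eq:mom}\\
&\cc\,\theta_t=\sigma\cdot u_x+q_x-\Lambda(\sqrt\theta)\,\frac{\theta^{3/2}}{v}.\label{eq:heat}
\end{align}
\end{subequations}
The constitutive relations and the initial conditions are
\begin{equation}\label{eq:const}
\sigma=\frac{\sqrt\theta\,\MM u_x-\theta e_1}{v},\qquad
q=\frac{\kappa\sqrt\theta\,\theta_x}{v},\qquad
(v,u,\theta)(0)=(v^0,u^0,\theta^0).
\end{equation}
The system describes a plane flow of a force-free granular gas in the Lagrangian mass coordinate $x$. The unknowns are the specific volume $v>0$, the velocity $u=(u_1,u_2,u_3)$ and the granular temperature $\theta>0$. The components $u_2,u_3$ are the shear modes. The constant $\cc$ is the heat capacity, while $\sqrt\theta\,\MM$ and $\kappa\sqrt\theta$ are the viscosities and the heat conductivity of a gas of hard spheres.

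The last term in \eqref{eq:heat} is the energy lost in collisions. Its coefficient $\Lambda$ is proportional to $1-\epsilon^2$, where $\epsilon$ is the coefficient of restitution at the thermal speed $\sqrt\theta$. For viscoelastic grains $\Lambda(r)\sim\Lambda_0r^{1/5}$ as $r\downarrow0$ (see \cite{SP98,BP03}). As in \cite{FMAL,MFV}, we work in the dilute and nearly elastic approximation. Thus the transport coefficients are those of elastic spheres, and the heat flux contains no density gradient.

System \eqref{eq:pde} has spatially constant solutions, the \emph{homogeneous cooling states}. Their temperature decays like $t^{-2}$ for constant $\Lambda$ \cite{Haff} and like $t^{-5/3}$ for viscoelastic grains \cite{SP98}. In a large system, perturbations of such a state grow into vortices and dense clusters \cite{GZ}. Whether these structures survive when $\Lambda(0+)=0$ was asked in \cite{PBS,BSSP}. The gas becomes more elastic as it cools, but it also loses the energy needed to break up a cluster. For $\Lambda(r)\sim r^\gamma$, a scaling argument in \cite{BSSP} indicates dissolution only if $\gamma>1$. Nevertheless, simulations and a linear stability analysis led the authors of \cite{BSSP} to predict that the structures are transient for $\gamma=1/5$.

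To our knowledge there was no proof of this prediction for large data, and even global solvability of \eqref{eq:pde} was unknown. Without viscosity and heat conduction the density can blow up in finite time \cite{FMAL,Roz}. For constant restitution, it was found in \cite{MFV} that heat conduction arrests this blow-up in a low Mach number reduction of the plane problem, whereas \cite{KLM} gives evidence for collapse in two dimensions. For the spatially homogeneous Boltzmann equation the law $t^{-5/3}$ is proved in \cite{AL}. For an ordinary gas with constant viscosity the large data theory goes back to Kazhikhov and Shelukhin \cite{KS}. Temperature dependent viscosities are treated in \cite{LYZZ} for an adiabatic exponent close to one, and in \cite{SZZ,WZ} for a viscosity $\theta^\alpha$ with $\alpha$ small; see also the recent preprint \cite{Pre} and its references. These works have no cooling term.

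Our contribution is a proof of the prediction for system \eqref{eq:pde}, with no restriction on the size of the data, on the total mass or on the material constants. Every exponent $\gamma>0$ is admitted.

To explain the method, we pass to the thermal speed and the collision frequency,
\[
w:=\sqrt\theta,\qquad \nu:=w/v .
\]
If $\mu$ denotes the first diagonal entry of $\MM$, equation \eqref{eq:mass} becomes
\begin{equation}\label{eq:logv}
\mu\,\partial_t\log v=\nu+\sigma_1/w .
\end{equation}
Hence the density is governed by the time integral of $\sigma_1/w$ along a particle path. For constant viscosity the factor $1/w$ is absent, and \eqref{eq:mom} gives this integral explicitly \cite{KS}. Here the natural estimates control $\sigma_1$ only in integral norms, and $w$ may approach zero.

We expand the product $\sigma_1\cdot w^{-1}$ over dyadic distances from the particle, with mean-zero weights modelled on the unbalanced Haar functions of \cite{GS}. Each scale contributes the time derivative of an interaction functional, in the spirit of Bony \cite{Bony}, and an error which Hardy's inequality controls by the entropy production. We use the expansion twice. First it is applied to bounded functions of the state, which solve equations with integrable sources as in the truncation method of Boccardo and Gallou\"et \cite{BG}. This gives an estimate that is invariant under rescaling of the temperature, and so remains useful as the gas cools. Once the temperature is bounded from below, a second application gives pointwise control of the density.

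Section \ref{sec:ass} contains the assumptions and Section \ref{sec:main} the main result. Global existence is proved in Section \ref{sec:ex}, and the long-time behaviour is established in Section \ref{sec:long}.

\section{Notation and assumptions}\label{sec:ass}

\noindent\textbf{Assumptions}
\begin{enumerate}
\item[(A1)] The constants $\cc,\kappa$ are positive and $\MM=\mathrm{diag}(\mu_1,\mu_2,\mu_3)$ with $\mu_i>0$. We put $\mu:=\mu_1$.
\item[(A2)] The function $\Lambda\in C^\infty(0,\infty)$ is positive and bounded, and $\Lambda(r)\to0$ as $r\downarrow0$.
\item[(A3)] The quotient $r\Lambda'(r)/\Lambda(r)$ is bounded on $(0,1]$.
\item[(A4)] The data are smooth on $\T$, with $v^0>0$, $\theta^0>0$, $\int_\T v^0\dd x=1$ and $\int_\T u^0\dd x=0$.
\end{enumerate}

\begin{remark}
The normalizations are no restriction. A periodic flow with mass $m$ per period and arbitrary period length takes the above form after a Galilean transformation and a rescaling of $x,t,v$. This replaces $(\MM,\kappa,\Lambda)$ by $(\MM/m,\kappa/m,m\Lambda)$.
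\end{remark}

Spatial integrals without a domain are taken over $\T$, and $\|\cdot\|_p$ is the norm of $L^p(\T,\mathrm dx)$. We write $\rho:=1/v$ and $\Lambda=\Lambda(w)$. The Eulerian line element and derivative are $\mathrm dy:=v\dd x$ and $\phi_y:=\phi_x/v$, and
\[
\|\phi\|_y^2:=\int|\phi|^2\dd y .
\]
The identities $\int\mathrm dy=1$ and $\int u\dd x=0$ are preserved by the flow. We define the energy $E$, the mean thermal speed $\bw$ and the collision clock $\tau$ by
\[
E:=\cc\,\bw^2:=\int\Big(\cc\,\theta+\frac{|u|^2}2\Big)\dd x,\qquad \tau(t):=\int_0^t\bw\dd t'.
\]
Further, $W:=\max_\T w$, $\zeta:=-\bw'/\bw$, and
\begin{gather*}
N:=\int\nu\dd x,\qquad L:=\int\Lambda\nu\dd x,\qquad
D:=\int\frac{\nu}{w^2}\big(\MM u_x\cdot u_x+4\kappa w_x^2\big)\dd x,\\
\RR:=D+\sqrt{D(N+\bw)}+L .
\end{gather*}
With $\Psi(r):=r-1-\log r\ge0$, the relative entropy is
\[
\HH:=-\int\Big(\cc\log\frac{\theta}{\bw^2}+\log v\Big)\dd x
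=\int\Big(\cc\,\Psi\Big(\frac\theta{\bw^2}\Big)+\Psi(v)+\frac{|u|^2}{2\bw^2}\Big)\dd x .
\]
Unless stated otherwise, the positive constants $C,\delta$ depend only on the constants in (A1) and on $\sup\Lambda$. Subscripts indicate further dependence. We omit the differential in time integrals of functions of $t$ alone.

\section{Notion of solution and main result}\label{sec:main}

\begin{definition}
A smooth solution on $[0,T)$ is a triple $(v,u,\theta)$ of class $C^\infty$ on $\T\times[0,T)$, with $v>0$ and $\theta>0$, which satisfies \eqref{eq:pde} and \eqref{eq:const}.
\end{definition}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4).
\begin{enumerate}
\item[(i)] There is a unique smooth solution on $[0,\infty)$.
\item[(ii)] As $t\to\infty$ we have $\bw(t)\to0$ and $\tau(t)\to\infty$. Moreover, for all $t\geq0$,
\begin{equation}\label{eq:conv}
\|v-1\|_\infty+\frac{\|u\|_\infty}{\bw}+\Big\|\frac{\theta}{\bw^2}-1\Big\|_\infty
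+\Big|\frac{2\cc\,\bw'}{\Lambda(\bw)\bw^2}+1\Big|\le C_0e^{-\delta\tau(t)} .
\end{equation}
The constant $C_0$ depends on the solution, while $\delta>0$ is independent of the initial data.
\end{enumerate}
\end{theorem}

Integration of the differential inequality for $\bw$ in \eqref{eq:conv} gives the cooling law.

\begin{corollary}
If in addition $\Lambda(r)/r^\gamma\to\Lambda_0>0$ as $r\downarrow0$, for some $\gamma>0$, then
\[
\theta(x,t)\Big(\frac{(1+\gamma)\Lambda_0}{2\cc}\,t\Big)^{2/(1+\gamma)}\longrightarrow1
\quad\text{uniformly in }x\text{ as }t\to\infty,
\]
and $\tau(t)$ is asymptotic to a positive multiple of $t^{\gamma/(1+\gamma)}$. For viscoelastic grains, the temperature decays like $t^{-5/3}$ and the relative inhomogeneities decay exponentially in $t^{1/6}$.
\end{corollary}

\begin{remark}
The theorem concerns flows that depend on one space variable. We make no claim about the two-dimensional flows simulated in \cite{BSSP}, or about constant restitution.
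\end{remark}

\section{Existence of global solutions}\label{sec:ex}

\subsection{Local solutions and basic identities}

We use the classical local theory for symmetrizable hyperbolic-parabolic systems \cite{VH,Kaw,Serre} in the following form. There is a unique smooth solution on a maximal interval $[0,T)$, and if $T<\infty$, then
\begin{equation}\label{eq:blow}
\sup_{t<T}\big(\|(v,u,\theta)\|_{H^2}+\|1/v\|_\infty+\|1/\theta\|_\infty\big)=\infty .
\end{equation}
The energy balance, and equation \eqref{eq:heat} tested with $1/\theta$, read
\begin{equation}\label{eq:ent}
E'=-\int\Lambda\nu\theta\dd x,\qquad \HH'+D+2\cc\,\zeta=L .
\end{equation}
In particular $\zeta\ge0$. Put
\[
g:=\frac{|u_x|+|w_x|}{w},\qquad d_0:=\frac{\nu g}{\sqrt w},\qquad f_0:=\frac{\nu(1+g)}{\sqrt w},\qquad
\omega:=\nu(g+g^2+\Lambda).
\]
Directly from the definitions,
\begin{equation}\label{eq:df}
\begin{gathered}
|u_y|+|w_y|=\sqrt w\,d_0,\qquad \frac{|\sigma|}{w}+\frac{|q|}{w^2}\le C\sqrt w\,f_0,\\
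\|d_0\|_y^2\le CD,\qquad \|f_0\|_y^2\le C(N+D),\qquad\int\omega\dd x\le C\RR .
\end{gathered}
\end{equation}
Since $\osc\sqrt w\le\|d_0\|_y$ and $\min w\le\bw$, we have $W\le2\bw+CD$. The oscillations of $u$ and $w$ are at most $\sqrt W\|d_0\|_y$. As $u$ has mean zero and $\bw\le W+C\|u\|_\infty$, it follows that
\begin{equation}\label{eq:osc}
\|u\|_\infty+\|w-\bw\|_\infty\le C\big(D+\sqrt{D\bw}\big)\le C\RR .
\end{equation}
Finally, we set
\[
\Pi(x;s,t):=-\int_s^t\frac{\sigma_1}{w}(x,t')\dd t' .
\]
Solving \eqref{eq:logv} as a linear equation for $v$ gives
\begin{equation}\label{eq:rep}
v(x,t)=e^{-\Pi(x;s,t)/\mu}v(x,s)+\frac1\mu\int_s^te^{-\Pi(x;t',t)/\mu}w(x,t')\dd t' .
\end{equation}

\subsection{Fluxes along a particle path}

Fix a particle $x_0$ and extend all functions periodically to $\R$. Let
\[
y(x,t):=\int_{x_0}^xv(x',t)\dd x',\qquad I_j(t):=\{x:|y|<2^{-j}\},\qquad
\mathcal K(x):=2+\log\frac2{|x-x_0|}.
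\]
Note that $I_0=(x_0-1,x_0+1)$ and $y_t=u_1-u_1(x_0,t)$.

\begin{lemma}\label{lem:trace}
Let $B,G,F,H,S,S'$ be smooth $\R^n$-valued functions on $\T\times[s,t]$ with
\[
B_t=F_x+S,\qquad G_t=H_x+S' .
\]
Suppose that, for a constant $K\ge1$ and continuous periodic functions $d,f\ge0$,
\begin{gather*}
|B|+|G|\le K,\qquad |B_y|+|G_y|\le Kd/\sqrt w,\\
|F|+|H|\le K\sqrt w\,f,\qquad |\partial_yu_1|+|w_y|\le K\sqrt w\,d .
\end{gather*}
Then for every integer $J\ge0$ there is a function $P_J$ of time such that
\begin{multline}\label{eq:trace}
\Big|\int_s^t\big((F\cdot G)(x_0,\cdot)-P_J\big)\Big|
\le C_K\sum_{t'\in\{s,t\}}\int_{I_J(t')}\mathcal K\,|B(x,t')|\dd x\\
+C_K\int_s^t\Big(\|d\|_y\big(\|d\|_y+\|f\|_y\big)+\int_{I_0}\big(\mathcal K|S|+|S'|\big)\dd x\Big)
\end{multline}
and
\begin{equation}\label{eq:top}
|P_J|\le C_K2^J\sqrt W\|f\|_y,\qquad\Big|P_0-\int F\cdot G\dd y\Big|\le C_K\|d\|_y\|f\|_y .
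\end{equation}
The constant $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Dividing the six functions by $K$ and replacing $d$ by $Kd$, we may assume $K=1$. Integrals containing the cut-off functions below are taken over $\R$.

\emph{The weights.} Let $\mathbf 1_+$ be the indicator function of $\{x>x_0\}$, and set
\begin{gather*}
\chi_j:=(1-2^j|y|)_+,\qquad\psi_j:=\chi_j-\chi_{j+1}\ge0,\qquad m_j:=\int\chi_j\dd x,\\
\beta_j:=\frac1{m_j}\int\mathbf 1_+\chi_j\dd x,\qquad k_j:=(\mathbf 1_+-\beta_j)\chi_j,\qquad h_j:=k_j-k_{j+1}.
\end{gather*}
Then $m_0=1$, $\sum_j\psi_j\le1$ and $\int k_j\dd x=0$. Moreover,
\[
h_j=(\mathbf 1_+-\beta_{j+1})\psi_j-(\beta_j-\beta_{j+1})\chi_j
=(\mathbf 1_+-\beta_j)\psi_j-(\beta_j-\beta_{j+1})\chi_{j+1}.
\]
Integrating the first expression gives $|\beta_j-\beta_{j+1}|\le1-m_{j+1}/m_j$. The second then yields
\begin{equation}\label{eq:h}
\int|h_j|\dd x\le2\int\psi_j\dd x,\qquad\sum_{j\ge0}|h_j|\le\mathcal K\quad\text{on }I_0\setminus\{x_0\}.
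\end{equation}
For the last bound, let $i$ be the largest index with $x\in I_{i+1}$; if $x\notin I_1$, the sum is at most $1$. Since $\chi_i\ge\frac12$ on $I_{i+1}$, we have $m_i\ge|x-x_0|/2$. Therefore
\[
\sum_{j\le i}\Big(1-\frac{m_{j+1}}{m_j}\Big)\le1+\log\frac{m_0}{m_i}\le1+\log\frac2{|x-x_0|}.
\]

\emph{The expansion.} Define the averages
\[
G_j:=\frac{\int\psi_jG\dd x}{\int\psi_j\dd x},\qquad
F_j:=(1-\beta_j)2^j\int_0^{2^{-j}}F\dd y+\beta_j2^j\int_{-2^{-j}}^0F\dd y,
\]
and let $P_j:=F_j\cdot G_j$. Then $P_j\to(F\cdot G)(x_0,\cdot)$ uniformly on $[s,t]$. Integration by parts on both sides of $x_0$ gives $\int k_jF_x\dd x=F_j-F(x_0,\cdot)$. Consequently
\begin{equation}\label{eq:tel}
\ddt\Big(G_j\cdot\int h_jB\dd x\Big)=P_j-P_{j+1}+\mathcal E_j,
\end{equation}
where
\[
\mathcal E_j:=(G_{j+1}-G_j)\cdot F_{j+1}+G_j\cdot\int\big(h_jS+B\,\partial_th_j\big)\dd x+G_j'\cdot\int h_jB\dd x .
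\]

\emph{The errors.} Write $\osc_j$ for the oscillation on $I_j$, and let
\[
W_j:=\sup_{I_j}w,\qquad\Delta_j:=\int_{I_j}d\dd y,\qquad\Phi_j:=\int_{I_j}f\dd y .
\]
We claim that
\begin{equation}\label{eq:oscj}
\begin{gathered}
\osc_ju_1\le\sqrt{W_j}\,\Delta_j,\qquad\int_{I_j}(|F|+|H|)\dd y\le\sqrt{W_j}\,\Phi_j,\\
\osc_jB,\ \osc_jG\le2\min\big\{1,\Delta_j/\sqrt{W_j}\big\}.
\end{gathered}
\end{equation}
Only the last line needs comment, and only when $\Delta_j<\sqrt{W_j}$. In that case $\osc_j\sqrt w\le\Delta_j/2$ implies $\sqrt w\ge\sqrt{W_j}/2$ on $I_j$, and we integrate the bounds for $B_y$ and $G_y$.

Let $B_j:=m_j^{-1}\int\chi_jB\dd x$. Differentiating the definitions of $\beta_j$ and $G_j$, we find
\begin{align*}
\int B\,\partial_tk_j\dd x&=\int(\mathbf 1_+-\beta_j)(B-B_j)\,\partial_t\chi_j\dd x,\\
G_j'\int\psi_j\dd x&=-\int H\,\partial_y\psi_j\dd y+\int\psi_jS'\dd x+\int(G-G_j)\,\partial_t\psi_j\dd x .
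\end{align*}
Here $|\partial_y\psi_j|\le2^j$, $|\partial_t\chi_j|\le2^j\osc_ju_1$ and $|I_j|\le2$. Since $h_j$ has mean zero, \eqref{eq:h} also gives
\[
\Big|\int h_jB\dd x\Big|\le2\osc_jB\int\psi_j\dd x .
\]
When we insert \eqref{eq:oscj}, the powers of $W_j$ cancel, and
\[
|\mathcal E_j|\le C2^j\Delta_j(\Delta_j+\Phi_j)+\int\big(|h_j||S|+4\psi_j|S'|\big)\dd x .
\]
By the Cauchy--Schwarz inequality,
\[
2^{j/2}\Delta_j\le\sum_{i\ge j}2^{(j-i)/2}\Big(\int_{I_i\setminus I_{i+1}}d^2\dd y\Big)^{1/2}.
\]
Young's convolution inequality now gives Hardy's inequality $\sum_j2^j\Delta_j^2\le C\|d\|_y^2$, and likewise for $\Phi_j$. Integrating \eqref{eq:tel} in time, summing over $j\ge J$ and using \eqref{eq:h}, we obtain \eqref{eq:trace}.

The first bound in \eqref{eq:top} follows from the definition of $F_J$. The second follows from $F_0=\int_\T F\dd y$ and \eqref{eq:oscj} with $j=0$.
\end{proof}

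\subsection{A priori estimates}

The third and fourth estimates below are conditional. We say that an interval $[t_0,t_1]\subset[0,T)$ is \emph{$A$-admissible} if
\[
t_1-t_0\le A,\qquad\sup_{[t_0,t_1]}\|\rho\|_3\le A,\qquad |u|+w+1/w\le A\ \text{ at time }t_0 .
\]
We also put $D_1:=\int\nu(|u_x|^2+w_x^2)\dd x$ and $\RR_1:=\RR+D_1+\sqrt{D_1W^3}$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let $0\le s\le t<T$ and $\tau_{s,t}:=\tau(t)-\tau(s)$.
\begin{enumerate}
\item[(i)] First a priori estimate. There is a continuous function $\mathfrak r\ge0$ on $\T\times[0,T)$, with $\int\mathfrak r\dd x\le C\RR$, such that
\begin{equation}\label{eq:first}
\begin{gathered}
|\Pi(x;s,t)-\tau_{s,t}|\le C+Z(x;s,t),\\
Z(x;s,t):=\int_s^t\!\!\int\mathfrak r(x',t')\log\frac1{\dist(x,x')}\dd x'\dd t' .
\end{gathered}
\end{equation}
If $\int_s^t\RR\le\delta$, then $\int e^{3Z(x;s,t)/\mu}\dd x\le3$.
\item[(ii)] Second a priori estimate. For every $\e>0$,
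\begin{align}
\int_s^t(N-\bw)&\le C\Big(1+\HH(s)+\int_s^t\RR\Big),\label{eq:2a}\\
\int_s^t(N+D+\zeta)&\le C\Big(1+\HH(s)+\tau_{s,t}+\int_s^tL\Big),\label{eq:2b}\\
\int_s^tL&\le\e\big(1+\HH(s)+\tau_{s,t}\big)+C_{\e,\Lambda}\big(E(s)-E(t)\big).\label{eq:2c}
\end{align}
\item[(iii)] Third a priori estimate. On an $A$-admissible interval $[t_0,t_1]$,
\[
|u|+\frac1w\le C_A,\qquad\int_{t_0}^{t_1}W^5\le C_A,\qquad
\int_{t_0}^{t_1}D_1\le C_A\Big(\|u(t_0)\|_2^2+\Big(\int_{t_0}^{t_1}D\Big)^{1/2}\Big).
\]
\item[(iv)] Fourth a priori estimate. If $[s,t]$ lies in an $A$-admissible interval, then for all integers $J\ge0$,
\begin{align}
\|\Pi(\cdot;s,t)-\tau_{s,t}\|_\infty&\le C_A\Big(\|u(s)\|_2+\|u(t)\|_2+\int_s^t\RR_1\Big),\label{eq:4a}\\
\|\Pi(\cdot;s,t)\|_\infty&\le C_A\Big(2^{-J/4}+2^J\int_s^t(\RR_1+W+W^3)\Big).\label{eq:4b}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the first a priori estimate]
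For a smooth function $\phi=\phi(u_1,\theta)$ the chain rule gives
\begin{equation}\label{eq:renorm}
\partial_t\phi=\Big(\phi_{u_1}\sigma_1+\frac{\phi_\theta q}{\cc}\Big)_x
-\sigma_1(\phi_{u_1})_x-\frac q\cc(\phi_\theta)_x+\frac{\phi_\theta}\cc\big(\sigma\cdot u_x-\Lambda\nu\theta\big).
\end{equation}
Choose $0\le\varphi\in C_c^\infty(-1,1)$ whose integer translates sum to one, and $\tilde\varphi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. For $(k,l)\in\mathbb Z^2$ put
\[
\xi:=e^{-k}u_1-l,\quad\eta:=\log w-k,\quad
B^{k,l}:=\xi\tilde\varphi(\xi)\tilde\varphi(\eta),\quad G^{k,l}:=e^{-\eta}\varphi(\xi)\varphi(\eta).
\]
Only finitely many of these functions are nonzero along the solution on $\T\times[s,t]$. We collect them in vectors $B$ and $G$, and define fluxes and sources by \eqref{eq:renorm}. At each state at most $16$ components are nonzero, so
\[
|\partial_{u_1}^i\partial_\theta^j(B,G)|\le Cw^{-i-2j}\qquad\text{for }i+j\le2 .
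\]
By \eqref{eq:df}, Lemma \ref{lem:trace} applies with $(d,f)=(d_0,f_0)$ and $K=C$, and $|S|+|S'|\le C\omega$.

On the support of $G^{k,l}$ we have $F^{k,l}=e^{-k}\sigma_1$. Hence $F\cdot G=\sigma_1/w$. Furthermore, by \eqref{eq:osc},
\begin{equation}\label{eq:mean}
\int\frac{\sigma_1}w\dd y=\int(\mu\,\partial_xu_1-w)\dd x=-\bw+O(\RR).
\end{equation}
Thus \eqref{eq:trace} and \eqref{eq:top} with $J=0$ give \eqref{eq:first} with $\mathfrak r:=C(\omega+\RR)$.

The last assertion is the argument of Brezis and Merle \cite{BM}. For small $\delta$, the integral of $\mathfrak r$ over $\T\times[s,t]$ is at most $\mu/6$. Jensen's inequality then gives $\int e^{3Z/\mu}\dd x\le\int\dist(x,0)^{-1/2}\dd x\le3$.
\end{proof}

\begin{proof}[Proof of the second a priori estimate]
Integrate \eqref{eq:logv} in space and time. Since $-\HH\le\int\log v\dd x\le0$,
\[
\int_s^tN\le\int\Pi(x;s,t)\dd x+\mu\HH(s).
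\]
The logarithm is integrable, so \eqref{eq:first} gives \eqref{eq:2a}. By \eqref{eq:ent},
\begin{equation}\label{eq:entint}
\HH(t)+\int_s^t(D+2\cc\,\zeta)=\HH(s)+\int_s^tL .
\end{equation}
Absorbing the term $\sqrt{DN}$ in \eqref{eq:2a} by Young's inequality, we get \eqref{eq:2b}.

Given $\e'>0$, choose $r>0$ with $\Lambda\le\e'$ on $(0,r]$. Splitting $\T$ into $\{w\le r\}$ and $\{w>r\}$ shows that
\[
L\le\e'N-r^{-2}E' .
\]
We insert \eqref{eq:2b} and take $\e'$ small. This proves \eqref{eq:2c}.
\end{proof}

\begin{proof}[Proof of the third a priori estimate]
Constants in this proof may depend on $A$, and time integrals are over $[t_0,t_1]$. We use De Giorgi's iteration twice. Recall that if $\alpha_i\geq 0$ and $\alpha_{i+1}\le\e\,b^i\alpha_i^{1+\vartheta}$ with $\vartheta>0$, then $\alpha_i\to0$ provided $\e$ is small in terms of $b$, $\vartheta$ and an upper bound for $\alpha_0$.

\emph{Lower bound for $w$.} The function $\ell:=-\log\theta$ satisfies
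\[
\cc\,\ell_t\le\kappa(\nu\ell_x)_x+C\nu,
\]
because $\sigma\cdot u_x\ge-\nu\theta/(4\mu)$. Let $k\ge\max\ell(t_0)$ and test with $(\ell-k)_+$. Since $w(\ell-k)_+\le e^{-k/2}$,
\begin{equation}\label{eq:dg}
\sup_t\|(\ell-k)_+\|_2^2+\iint_{\ell>k}w\,\ell_y^2\dd y\dd t\le Ce^{-k/2}\iint_{\ell>k}\rho\dd x\dd t .
\end{equation}
For large $k$ this implies $\min_\T\ell\le k+1$ at all times. Put $k_i:=k+2-2^{-i}$ and $\alpha_i:=\iint_{\ell>k_i}\rho\dd x\dd t$, and use \eqref{eq:dg} at the level $k_i$.

At each time, the set $\{\ell>k_{i+1}\}$ has measure at most $C4^ie^{-k/2}\alpha_i$. If it is nonempty, then $\ell$ crosses the interval $[k_i,k_{i+1}]$, so that
\[
\int_{\ell>k_i}w\,\ell_y^2\dd y\ge e^{-k/2-1}4^{-i-1}.
\]
The set of such times therefore has measure at most $C4^i\alpha_i$. As $\|\rho\|_2\le A$, we obtain $\alpha_{i+1}\le Ce^{-k/4}8^i\alpha_i^{3/2}$. Hence $\ell\le k+2$ for some $k=k(A)$.

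\emph{Integral bounds.} Let $e:=\cc\,\theta+|u|^2/2$, so that $e_t\le(q+\sigma\cdot u)_x$. As in \cite{KS}, we test this inequality with $e$ and the components of \eqref{eq:mom} with $u_i^3$:
\begin{align*}
\ddt\int\frac{e^2}2\dd x&\le\int\nu\Big(-\frac{\cc\kappa}2\theta_x^2+C\sum_iu_i^2(\partial_xu_i)^2+C\theta u_1^2\Big)\dd x,\\
\ddt\int\sum_i\frac{u_i^4}4\dd x&\le\int\nu\Big(-\sum_i\mu_iu_i^2(\partial_xu_i)^2+C\theta u_1^2\Big)\dd x .
\end{align*}
Put $V:=\int w\big(\theta_y^2+u_1^2(\partial_yu_1)^2\big)\dd y$. Since $\min w\le\bw\le C$, we have $W^5\le C(1+V)$. Since $u_1$ has a zero and $w$ is bounded below, $\|u_1\|_\infty^4\le CV$. Thus
\[
\int\nu\theta u_1^2\dd x\le W^3\|u_1\|_\infty\|\rho\|_2\|u_1\|_2\le C(1+V)^{17/20}.
\]
Adding a large multiple of the second differential inequality to the first gives $\int V\le C$, and hence $\int W^5\le C$.

The bound for $D_1$ now follows from
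\[
\ddt\int\frac{|u|^2}2\dd x+\int\nu\,\MM u_x\cdot u_x\dd x=\int\nu w\,\partial_xu_1\dd x\le C\sqrt{DW^5}
\]
and from $\int\nu w_x^2\dd x\le C\sqrt{DV}$.

\emph{Bound for $u$.} The components $u_2,u_3$ obey the maximum principle. For $u_1$, let $k\ge A$, and put $k_i:=k(2-2^{-i})$ and $\alpha_i:=\iint_{u_1>k_i}\rho w^3\dd x\dd t\le C$. We test \eqref{eq:mom} with $(u_1-k_i)_+$, which has a zero at each time. The lower bound for $w$ gives
\[
\sup_t\|(u_1-k_i)_+\|_2^2+\int\|(u_1-k_i)_+\|_\infty^2\le C\alpha_i .
\]
Therefore both the measure of $\{u_1>k_{i+1}\}$ at a fixed time, and the measure of the set of times at which it is nonempty, are at most $C4^ik^{-2}\alpha_i$. We apply H\"older's inequality with $\rho\in L^3$ in space and $W^3\in L^{5/3}$ in time:
\[
\alpha_{i+1}\le C\big(4^ik^{-2}\alpha_i\big)^{\frac23+\frac25}.
\]
The exponent is $16/15>1$, so $u_1\le2k$ for large $k$. The same argument applies to $-u_1$.
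\end{proof}

\begin{proof}[Proof of the fourth a priori estimate]
We apply Lemma \ref{lem:trace} with
\[
B:=u_1,\qquad G:=1/w,\qquad d:=wd_0,\qquad f:=wf_0 .
\]
By \eqref{eq:df}, \eqref{eq:renorm} and the third estimate, the hypotheses hold with $K=C_A$, and $|S'|\le C_A\omega$. This time $F=\sigma_1$ and $S=0$, so no logarithmic potential appears. Moreover,
\[
\|d\|_y^2\le2D_1,\qquad\|f\|_y^2\le C_A(D_1+W^3).
\]
Taking $J=0$, and using \eqref{eq:mean} and $\mathcal K\in L^2(I_0)$, we get \eqref{eq:4a}. For general $J$,
\[
|I_J|^2\le\int_{I_J}v\dd x\int_{I_J}\rho\dd x\le C_A2^{-J}.
\]
The boundary terms in \eqref{eq:trace} are thus at most $C_A2^{-J/4}$, and \eqref{eq:4b} follows from the first bound in \eqref{eq:top}.
\end{proof}

\subsection{The passage $t\uparrow T$}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Suppose that $T<\infty$. In this proof constants may depend on the solution, but not on $t<T$.

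\emph{Continuity of the specific volume.} By \eqref{eq:2b} and \eqref{eq:2c}, the functions $N$, $D$, $L$ and $\RR$ are integrable on $(0,T)$. Choose $t_0$ such that $\int_{t_0}^T\RR$ is small. The first estimate and \eqref{eq:rep} give
\[
\rho(x,t)\le Ce^{Z(x;t_0,t)/\mu},\qquad\text{hence}\qquad\|\rho(t)\|_3\le C\quad\text{for }t_0\le t<T.
\]
So all intervals $[t_0,t_1]\subset[t_0,T)$ are admissible with the same $A$. By the third estimate, $u$ and $1/w$ are bounded, and $W^5$ and $\RR_1$ are integrable.

In \eqref{eq:4b} we let first $s,t\uparrow T$ and then $J\to\infty$. This shows that $\|\Pi(\cdot;s,t)\|_\infty\to0$ as $s,t\uparrow T$. By \eqref{eq:rep}, $v$ is bounded from above and away from zero, and $v(t)$ converges uniformly as $t\uparrow T$. Thus for each $\e>0$ there is $\tilde v\in C^\infty(\T)$ with
\begin{equation}\label{eq:vtilde}
\|v(t)-\tilde v\|_\infty\le\e\qquad\text{for all }t\text{ close to }T .
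\end{equation}

\emph{The $H^1$ bound.} Put $a:=u_y$, $b:=w_y$, $z:=v_x/v$ and $p:=\theta/v$. Then $p_x=2wb-pz$, and
\begin{equation}\label{eq:ab}
\begin{aligned}
u_t&=w\MM a_x+vb\,\MM a-p_xe_1,&\qquad z_t&=\partial_xa_1,\\
\cc\,w_t&=\kappa(wb_x+2vb^2)+\mathcal P,&\mathcal P&:=\tfrac12(v\,\MM a\cdot a-wa_1-\Lambda p).
\end{aligned}
\end{equation}
We use the functionals
\[
X:=\frac12\int v(|a|^2+\cc\,b^2)\dd x,\qquad X_1:=\frac\cc2\int vwb^2\dd x .
\]
The thermal part of $X$ is the Fisher information of the temperature, which was used in thermoelasticity by Bies and Cie\'slak \cite{BC}. With $Q:=\frac12b\,\MM a\cdot a+\frac23\kappa b^3$, integration by parts and \eqref{eq:ab} give
\begin{align*}
X'+\int w\big(\MM a_x\cdot a_x+\kappa b_x^2\big)\dd x
={}&-\int vQ_x\dd x-\frac12\int va_1(|a|^2+\cc\,b^2)\dd x\\
&+\int\Big(p_x\,\partial_xa_1+\frac12(wa_1+\Lambda p)b_x\Big)\dd x,\\
X_1'+\kappa\int\Big(w^2b_x^2+\frac{v^2b^4}6\Big)\dd x
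={}&-\frac{5\kappa}6\int v(wb^3)_x\dd x\\
&-\int\Big(\big(wb_x+\tfrac12vb^2\big)\mathcal P+\frac\cc2va_1wb^2\Big)\dd x .
\end{align*}
Since $u$ is bounded, the identity $\int v|a|^4\dd x=-\int u\cdot(|a|^2a)_x\dd x$ implies $\|a\|_4^4\le C\|a_x\|_2^2$. By Young's inequality, the last integral in the second identity is bounded by half of the integral on its left-hand side, plus $C\|a\|_4^4+CW^4(1+X)$.

Fix $\eta>0$ so small that $\eta C\|a\|_4^4$ is absorbed by the left-hand side of the first identity, and set
\begin{gather*}
\mathcal X:=1+X+\eta X_1+\|z\|_2^2,\qquad\widetilde Q:=Q+\tfrac56\eta\kappa wb^3,\\
\mathcal Y:=\int\big(|a_x|^2+|a|^4+w^2b_x^2+b^4\big)\dd x .
\end{gather*}
Young's inequality for the remaining terms gives, with some $\delta_1>0$,
\[
\mathcal X'+\delta_1\mathcal Y\le-\int v\widetilde Q_x\dd x+CW^4\mathcal X .
\]
We have $\|\widetilde Q_x\|_1\le C\mathcal Y$ and $\|\widetilde Q\|_1\le CW\sqrt{\mathcal X\mathcal Y}$. By \eqref{eq:vtilde},
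\[
\Big|\int v\widetilde Q_x\dd x\Big|\le C\e\,\mathcal Y+C\|\tilde v_x\|_\infty W\sqrt{\mathcal X\mathcal Y}.
\]
We choose $\e$ small and apply Gronwall's lemma. It follows that $\mathcal X$ is bounded and $\mathcal Y$ is integrable up to $T$. In particular, $U:=(u,w)$ is bounded, and $U_x\in L^\infty(0,T;L^2)\cap L^2(0,T;L^\infty)$.

\emph{The $H^2$ bound.} The equations for $U$ have the form
\[
U_t=\big(\mathcal A(U,v)U_x+\mathcal F(U,v)\big)_x+\mathcal G(U,v,U_x),
\]
with smooth coefficients, $\mathcal A$ diagonal and positive, and $\mathcal G$ a quadratic polynomial in $U_x$. The pair $(U,v)$ stays in a compact subset of the state space, and $|v_t|\le|U_x|$. Differentiating in time and testing with $U_t$, we find, with some $\delta_2>0$,
\[
\ddt\|U_t\|_2^2+\delta_2\|U_{tx}\|_2^2\le C\big(1+\|U_x\|_\infty^2\big)\big(1+\|U_t\|_2^2\big).
\]
Thus $U_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Since $\|(a,b)\|_4^2\le C(1+\|(a_x,b_x)\|_2^{1/2})$, equations \eqref{eq:ab} show that $a$ and $b$ are bounded in $H^1$. Differentiating \eqref{eq:logv} in $x$ gives
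\begin{equation}\label{eq:z}
\mu z_t+\nu z=\frac{\partial_tu_1}{w}-\frac{\sigma_1vb}{w^2}+b .
\end{equation}
The right-hand side belongs to $L^2(0,T;H^1)$, and $\nu$ is bounded in $H^1$. Hence $z$ is bounded in $H^1$. Altogether $(v,u,\theta)$ is bounded in $H^2$, which contradicts \eqref{eq:blow}.
\end{proof}

\section{Return to the homogeneous cooling state}\label{sec:long}

\subsection{Decay of the relative entropy}

\begin{lemma}\label{lem:H}
As $t\to\infty$ we have $\tau(t)\to\infty$, $\HH(t)\to0$ and $\bw(t)\to0$. For each fixed $K>0$,
\begin{equation}\label{eq:small}
\int_s^t(\RR+\zeta)\to0\qquad\text{as }s\to\infty\text{ with }0\le\tau_{s,t}\le K .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau$ were bounded, \eqref{eq:2b} and \eqref{eq:2c} would give $\int_0^\infty\zeta<\infty$. Then $\inf\bw>0$, contradicting the boundedness of $\tau$.

Let $\eta>0$ be small. We claim that if
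\begin{equation}\label{eq:eta}
1+\HH(s)+\int_s^tL\le\eta\,\tau_{s,t},
\end{equation}
then $\HH(t')\le C\sqrt\eta$ at some $t'\in[s,t]$ with $\tau_{s,t'}\ge\tau_{s,t}/2$.

Indeed, \eqref{eq:entint} and \eqref{eq:2b} give $\int_s^tD\le\eta\tau_{s,t}$ and $\int_s^tN\le C\tau_{s,t}$. Hence $\int_s^t\RR\le C\sqrt\eta\,\tau_{s,t}$. By \eqref{eq:2a} and \eqref{eq:osc},
\[
\int_s^t\big(N-\min_\T w+D\big)\le C\sqrt\eta\,\tau_{s,t}.
\]
The integrand is nonnegative, because
\[
N-\min w\ge\min w\int(\rho-1)\dd x\ge\min w\int\Psi(v)\dd x .
\]
Thus it is at most $C\sqrt\eta\,\bw$ at some time $t'$ of the required kind. At that time \eqref{eq:osc} gives $\|u\|_\infty+\|w-\bw\|_\infty\le C\eta^{1/4}\bw$, and the claim follows.

By \eqref{eq:2c}, condition \eqref{eq:eta} holds for $s=0$ and all large $t$. So there are arbitrarily late times $s$ with $\HH(s)\le C\sqrt\eta\le1$. For such an $s$, choose $t$ with $\tau_{s,t}=3/\eta$. Since $E$ converges, \eqref{eq:2c} gives $\int_s^tL\le\eta$ if $s$ is late enough. Then $\HH\le C\sqrt\eta+\eta$ on $[s,t]$ by \eqref{eq:entint}. Also \eqref{eq:eta} holds, so we may repeat the argument starting from $t'$. Each step advances $\tau$ by at least $3/(2\eta)$. Hence $\limsup\HH\le C\sqrt\eta+\eta$, and therefore $\HH\to0$.

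Now \eqref{eq:small} follows from \eqref{eq:2c}, \eqref{eq:entint} and \eqref{eq:2b}.

Finally, suppose that $\bw$ had a positive limit. By \eqref{eq:osc} and \eqref{eq:small}, $w$ would be uniformly close to this limit on at least half of each late unit time interval. At those times $L\ge\min_\T(\Lambda(w)w)$ is bounded away from zero, which contradicts \eqref{eq:small}.
\end{proof}

\subsection{The passage $t\uparrow\infty$}

Given a late time $s$, put $\lambda:=\bw(s)$ and consider the rescaled solution
\[
(v,\,u/\lambda,\,w/\lambda)(x,\,s+t/\lambda).
\]
It solves \eqref{eq:pde} with $\Lambda$ replaced by $\Lambda(\lambda\,\cdot)$. Hence parts (i), (iii) and (iv) of Lemma \ref{lem:apriori} hold for it with unchanged constants. The quantities $\HH$ and $\Pi$, the increments of $\tau$, and the time integrals of $\RR$ and $\zeta$ are invariant.

In the next proof we use the same letters for the rescaled solution, and $o(1)$ refers to $s\to\infty$. Lemma \ref{lem:H} says that, uniformly on $[-2,1]$,
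\begin{equation}\label{eq:window}
\bw=1+o(1),\qquad\|u\|_2+\|w-1\|_2=o(1),\qquad\int_{-2}^1\big(\RR+\|w-1\|_\infty\big)=o(1).
\end{equation}
Here we used \eqref{eq:osc} and $\Psi(r)\ge(\sqrt r-1)^2$.

\begin{lemma}\label{lem:H1}
In the original variables, $(v,\,u/\bw,\,w/\bw)\to(1,0,1)$ in $H^1(\T)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We work with the rescaled solution and choose $t_0\in[-1,0]$ with $D(t_0)=o(1)$.

\emph{The specific volume.} For $t\in[-1,1]$, we keep only the integral over $[t-1,t]$ in \eqref{eq:rep}. With \eqref{eq:first} and \eqref{eq:window}, this gives
\[
v(x,t)\ge\delta e^{-Z(x;-2,1)/\mu}.
\]
Thus $\|\rho(t)\|_3\le C$. By \eqref{eq:osc} at time $t_0$, the interval $[t_0,1]$ is $A$-admissible with $A$ independent of $s$. The third estimate gives $\int_{t_0}^1\RR_1=o(1)$. By \eqref{eq:4a},
\[
\Pi(x;t',t)=t-t'+o(1)\qquad\text{uniformly for }x\in\T,\ 0\le t'\le t\le1 .
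\]
Inserting this into \eqref{eq:rep}, we get
\[
\|v(t)-1\|_\infty\le\big(e^{-t/\mu}+o(1)\big)\|v(0)-1\|_\infty+o(1),\qquad0\le t\le1 .
\]
Iteration over consecutive intervals shows that $v\to1$ uniformly in the original time.

\emph{Velocity and temperature.} To avoid the derivative $v_x$, we use the stress as an unknown. Let $\hat a:=\MM^{-1}(\sigma+e_1)$, so that
\[
u_t=\MM\hat a_x,\qquad\frac vw\hat a=u_x+\frac{v-w^2}{\mu w}e_1 .
\]
Put
\[
\widehat X:=\frac12\int\Big(\frac vw|\hat a|^2+\cc\,vb^2\Big)\dd x,\qquad
\widehat Y:=\|\hat a_x\|_2^2+\|b_x\|_2^2 .
\]
Then $\widehat X(t_0)=o(1)$. As long as $\widehat X$ is below a small fixed constant, \eqref{eq:window} and the previous step give $\frac12\le v,w\le2$.

On this time interval let $m:=|\hat a|+|b|$ and $\varrho:=|v-1|+|w-1|+\Lambda(\lambda w)$. The function $\varrho$ is bounded, and $\|\varrho\|_2=o(1)$ because $\lambda\to0$. By \eqref{eq:ab},
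\[
|u_x|\le C(m+\varrho),\qquad|\cc\,w_t-\kappa wb_x|\le C(m^2+m+\varrho).
\]
Differentiation and integration by parts give
\[
\widehat X'\le-\int\big(\MM\hat a_x\cdot\hat a_x+\cc\,b_xw_t\big)\dd x+C\int(m+m^2)(|v_t|+|w_t|)\dd x,
\]
and consequently
\[
\widehat X'+\delta\widehat Y\le C\int(m^4+m^2+\varrho^2)\dd x .
\]
We use $\|m\|_4^4\le C\widehat X^2+C\widehat X^{3/2}\widehat Y^{1/2}$. Gronwall's lemma and a continuity argument yield
\[
\sup_{[t_0,1]}\widehat X+\int_{t_0}^1\widehat Y=o(1).
\]
This proves the assertion for $u$ and $w$.

It also shows that the right-hand side of \eqref{eq:z} is $o(1)$ in $L^2(\T\times(0,1))$. Since $\nu\ge\frac14$,
\[
\|z(t)\|_2\le e^{-t/(4\mu)}\|z(0)\|_2+o(1),\qquad0\le t\le1 .
\]
Iterating once more, we obtain $\|v_x\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We return to the original variables and take $t$ large. By Lemma \ref{lem:H1}, $\HH$ is comparable to
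\[
\|v-1\|_2^2+\|u/\bw\|_2^2+\|w/\bw-1\|_2^2 .
\]
By \eqref{eq:ent},
\[
\HH'+D=\int\Lambda\nu\Big(1-\frac\theta{\bw^2}\Big)\dd x .
\]
Assumption (A3) gives
\begin{equation}\label{eq:Lam}
|\Lambda\nu-\Lambda(\bw)\bw|\le C_\Lambda\Lambda(\bw)\bw\,\big(|v-1|+|w/\bw-1|\big),
\end{equation}
and $\int(1-\theta/\bw^2)\dd x=\|u\|_2^2/(2\cc\,\bw^2)$. Since $\Lambda(\bw)\to0$, it follows that
\[
\HH'+D\le o(1)\,\bw\HH,\qquad\zeta=o(1)\,\bw .
\]

To recover the dissipation of $v-1$, let
\[
\mathcal B:=\frac1\bw\int_0^1u_1(x)\int_0^x(v-1)\dd x'\dd x .
\]
Then $|\mathcal B|\le C\HH$. Using \eqref{eq:pde}, $\int(v-1)\dd x=0$ and \eqref{eq:osc}, we compute
\begin{align*}
\mathcal B'&=\zeta\mathcal B-\bw\int\frac{(v-1)^2}v\dd x
+\frac1\bw\int\Big(u_1^2+(v-1)\Big(\frac{\theta-\bw^2}v-\mu\nu\,\partial_xu_1\Big)\Big)\dd x\\
&\le o(1)\,\bw\HH-\frac\bw4\|v-1\|_2^2+CD .
\end{align*}
Also $\bw\HH\le C(\bw\|v-1\|_2^2+D)$ by \eqref{eq:osc}. For a small fixed $\eta>0$ and all large $t$ we conclude that
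\[
(\HH+\eta\mathcal B)'\le-\delta\,\bw\,(\HH+\eta\mathcal B).
\]
Hence $\HH\le C_0e^{-\delta\tau}$.

The inequality $\|\phi\|_\infty^2\le C\|\phi\|_2\|\phi\|_{H^1}$ and Lemma \ref{lem:H1} now bound the first three terms in \eqref{eq:conv}, with a smaller $\delta$. The fourth term is bounded by \eqref{eq:Lam} and the identity $2\cc\,\bw\,\bw'=-\int\Lambda\nu\theta\dd x$. Enlarging $C_0$ covers the remaining bounded time interval.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL} R.~J. Alonso and B.~Lods. Free cooling and high-energy tails of granular gases with variable restitution coefficient. \emph{SIAM J. Math. Anal.} 42 (2010).

\bibitem{BC} P.~M. Bies and T.~Cie\'slak. Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity. \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989).

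\bibitem{Bony} J.-M. Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1987).

\bibitem{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations} 16 (1991).

\bibitem{BP03} N.~V. Brilliantov and T.~P\"oschel. Hydrodynamics and transport coefficients for dilute granular gases. \emph{Phys. Rev. E} 67, 061304 (2003).

\bibitem{BSSP} N.~Brilliantov, C.~Salue\~na, T.~Schwager and T.~P\"oschel. Transient structures in a granular gas. \emph{Phys. Rev. Lett.} 93, 134301 (2004); arXiv:cond-mat/0312616.

\bibitem{FMAL} I.~Fouxon, B.~Meerson, M.~Assaf and E.~Livne. Formation of density singularities in ideal hydrodynamics of freely cooling inelastic gases: a family of exact solutions. arXiv:0704.0084.

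\bibitem{GS} M.~Girardi and W.~Sweldens. A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces. \emph{J. Fourier Anal. Appl.} 3 (1997).

\bibitem{GZ} I.~Goldhirsch and G.~Zanetti. Clustering instability in dissipative gases. \emph{Phys. Rev. Lett.} 70, 1619 (1993).

\bibitem{Haff} P.~K. Haff. Grain flow as a fluid-mechanical phenomenon. \emph{J. Fluid Mech.} 134 (1983).

\bibitem{Kaw} S.~Kawashima. \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. Thesis, Kyoto University, 1983.

\bibitem{KS} A.~V. Kazhikhov and V.~V. Shelukhin. Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. \emph{J. Appl. Math. Mech.} 41 (1977).

\bibitem{KLM} I.~Kolvin, E.~Livne and B.~Meerson. Navier--Stokes hydrodynamics of thermal collapse in a freely cooling granular gas. arXiv:0912.0661.

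\bibitem{LYZZ} H.~Liu, T.~Yang, H.~Zhao and Q.~Zou. One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data. \emph{SIAM J. Math. Anal.} 46 (2014).

\bibitem{MFV} B.~Meerson, I.~Fouxon and A.~Vilenkin. A nonlinear theory of non-stationary low Mach number channel flows of freely cooling nearly elastic granular gases. arXiv:0708.3085.

\bibitem{PBS} T.~P\"oschel, N.~V. Brilliantov and T.~Schwager. Long-time behavior of granular gases with impact-velocity dependent coefficient of restitution. arXiv:cond-mat/0212200.

\bibitem{Roz} O.~Rozanova. Formation of singularities in solutions to ideal hydrodynamics of freely cooling inelastic gases. arXiv:1107.0365.

\bibitem{SP98} T.~Schwager and T.~P\"oschel. Coefficient of normal restitution of viscous particles and cooling rate of granular gases. \emph{Phys. Rev. E} 57, 650 (1998).

\bibitem{Serre} D.~Serre. Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$. \emph{Contemp. Math.} 526 (2010).

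\bibitem{SZZ} Y.~Sun, J.~Zhang and X.~Zhao. Nonlinearly exponential stability for the compressible Navier--Stokes equations with temperature-dependent transport coefficients. \emph{J. Differential Equations} 286 (2021).

\bibitem{VH} A.~I. Vol'pert and S.~I. Hudjaev. On the Cauchy problem for composite systems of nonlinear differential equations. \emph{Math. USSR-Sb.} 16 (1972).

\bibitem{WZ} H.~Wang and R.~Zhang. Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data. arXiv:2609.24435.

\bibitem{Pre} Global strong solution to one-dimensional full compressible Navier--Stokes equations with temperature-dependent transport coefficients. Preprint, arXiv:2612.30955.

\end{thebibliography}}
\end{document}
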